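\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Mtheorem}{Main Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\oM}{\overline M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rank}{\mathrm{rank}}

\title[Holomorphic maps in genus one and two]{A note on holomorphic maps from moduli spaces of curves of genus one and two}
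\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the non-constant holomorphic maps $\CM_{g,n}\to\CM_{h,m}$ for $g=1,2$ and $h\le 2g-1$, with any numbers of marked points. Up to a quadratic twist they are forgetful, except for those that factor through one explicit map $\CM_{1,1}\to\CM_{1,3}$. In genus two the bound on $h$ is sharp. We also extend Farb's rigidity theorem for the period map to genus one and two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CM_{g,n}$ be the moduli space of smooth complex curves of genus $g$ with $n$ ordered marked points. We view it as the orbifold quotient of the Teichm\"uller space $\CT_{g,n}$ by the pure mapping class group $\Gamma_{g,n}$. A {\em holomorphic map} $F\colon\CM_{g,n}\to\CM_{h,m}$ is then a pair
\[f\colon\CT_{g,n}\to\CT_{h,m},\qquad \rho\colon\Gamma_{g,n}\to\Gamma_{h,m},\]
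where $\rho$ is a homomorphism and $f$ is holomorphic and $\rho$-equivariant, taken up to the action of $\Gamma_{h,m}$. The basic examples are the {\em forgetful maps}, which erase some of the marked points and reorder the others. The problem of finding all holomorphic maps between moduli spaces has its origin in Royden's theorem on automorphisms \cite{Roy71}; see \cite{Far23} for a survey.

In genus one and two there are further examples. First, if $(g,m)$ is $(1,1)$ or $(2,0)$, then the hyperelliptic involution $\iota\in\Gamma_{g,m}$ is central and acts trivially on $\CT_{g,m}$. Let $\epsilon\colon\Gamma_{g,n}\to\ZZ/2$ be the unique surjection. Replacing $\rho$ by $\iota^\epsilon\rho$ in the forgetful map $\CM_{g,n}\to\CM_{g,m}$ gives its {\em quadratic twist}.

Second, the quotient of the upper half-plane $\HH$ by the commutator subgroup of $\PSL_2(\ZZ)$ is a once-punctured torus, on which the abelianization $\ZZ/6$ acts faithfully. It is therefore $E_\zeta\setminus\{0\}$, where $\zeta=e^{\pi i/3}$ and $E_\zeta=\CC/\ZZ[\zeta]$. The quotient map $u\colon\HH\to E_\zeta\setminus\{0\}$ satisfies $u(\gamma\tau)=\chi(\gamma)u(\tau)$ for a character $\chi$ of $\SL_2(\ZZ)$ of order six. Since $\zeta$ and $1-\zeta$ are units of $\ZZ[\zeta]$, we obtain a non-constant holomorphic map
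\[\Psi\colon\CM_{1,1}\to\CM_{1,3},\qquad \tau\mapsto\bigl(E_\zeta;\,0,\,u(\tau),\,\zeta u(\tau)\bigr).\]
Our result is that these examples account for all maps with $h\le 2g-1$.

\begin{Mtheorem}
Let $g\in\{1,2\}$ and $h\le 2g-1$, and let $F\colon\CM_{g,n}\to\CM_{h,m}$ be a non-constant holomorphic map. Then $h=g$, and one of the following holds:
\begin{enumerate}
\item $F$ is forgetful;
\item $(g,m)$ is $(1,1)$ or $(2,0)$, and $F$ is the quadratic twist of the forgetful map;
\item $g=1$, $m\in\{2,3\}$, and $F$ is a composition
$\CM_{1,n}\to\CM_{1,1}\xrightarrow{\Psi}\CM_{1,3}\to\CM_{1,m}$
whose outer arrows are forgetful.
\end{enumerate}
For $g=2$ the bound is sharp: there is a non-constant holomorphic map $\CM_2\to\CM_4$.
\end{Mtheorem}

In particular, for $g=1,2$, every non-constant holomorphic endomorphism of $\CM_{g,n}$ is invertible if and only if $(g,n)\ne(1,2),(1,3)$. We do not claim that the bound on $h$ is sharp in genus one.

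In large genus, Antonakoudis, Aramayona, and Souto \cite{AAS18} proved that all non-constant maps are forgetful when $g\ge6$ and $h\le 2g-2$. De Pool and Souto \cite{DPS24} extended this to $g\ge4$ and $h\le3\cdot2^{g-3}$. For maps to the moduli space $\CA_h$ of principally polarized abelian varieties, Farb \cite{Far21} showed that if $g\ge3$ and $h\le g$, then the period map is the only non-constant one. Propositions~\ref{prop:A1} and~\ref{prop:A2} below prove the same statement, up to a quadratic twist, in the two remaining genera. Related classifications for configuration spaces of a fixed curve are due to Lin \cite{Lin04}, Chen and Salter \cite{CS23}, and Huxford and Schillewaert \cite{HS23}. The last two papers also study families of elliptic curves over configuration spaces of $\CC$.

The proofs in \cite{AAS18, DPS24, Far21} rest on classifications of homomorphisms from $\Gamma_{g,n}$ that require $g\ge3$ at least. We argue mostly with the map $f$ instead. In genus one, the marked points of the target turn out to be linear combinations of those of the source, and the components of the loci $\sum a_ip_i=c$ show which combinations never collide. In genus two, we use the fibration theorem of Gibney, Keel, and Morrison \cite{GKM02} to remove all but at most three marked points. This leaves room for a mapping class of order five, which rules out $h=3$. The use of torsion for such a purpose is due to Harvey and Korkmaz \cite{HK05}.

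\section{Preliminaries}

\subsection*{Conventions and notation}
We work over $\CC$ and always assume $2g-2+n>0$. We omit $n$ from the notation when it is zero. The Siegel upper half-space is $\HH_h$, so that $\CT_{1,1}=\HH_1=\HH$, and $E_\tau$ is the elliptic curve corresponding to $\tau\in\HH$. Holomorphic maps to $\CA_h=\HH_h/\Sp_{2h}(\ZZ)$ and their twists are defined as above, with $-1$ in the role of $\iota$. A holomorphic map $\CM_{g,n}\to\CM_{h,m}$ is the same as an isomorphism class of $\Gamma_{g,n}$-equivariant families of smooth $m$-pointed curves of genus $h$ over $\CT_{g,n}$. We write $p_1,\dotsc,p_n$ for the marked points of the source and $q_1,\dotsc,q_m$ for those of the target. The Dehn twist about a curve $c$ is $t_c$, and signs are chosen so that it acts on homology by $x\mapsto x+\langle x,[c]\rangle[c]$.

\subsection{Mapping class groups}\label{subsec:mcg}
Let $g\ge1$. The following facts can be found in \cite[Chapters 1, 3 and 4]{FM12}. The group $\Gamma_{g,n}$ acts transitively on non-separating curves, and on ordered pairs of curves that meet once. It is generated by the twists about finitely many non-separating curves, which can be chosen so that the relation of meeting once defines a connected graph on them. For $\Gamma_2$ one can take a chain $c_1,\dotsc,c_5$. For $\Gamma_{1,n}$ one can take $a,b_1,\dotsc,b_n$, where the $b_i$ are pairwise disjoint, meet $a$ once, and become isotopic when only one marked point is kept. We have
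\begin{equation}\label{eq:sl2}
\Gamma_{1,1}=\SL_2(\ZZ)=\langle t_a,t_b\mid t_at_bt_a=t_bt_at_b,\ (t_at_b)^6=1\rangle,\qquad (t_at_b)^3=-1.
\end{equation}

The abelianizations of $\Gamma_{1,n}$ and $\Gamma_{2,n}$ are $\ZZ/12$ and $\ZZ/10$, respectively \cite{Kor02}. Hence every homomorphism from $\Gamma_{1,n}$ to an abelian group factors through $\SL_2(\ZZ)$.

Forgetful maps of Teichm\"uller spaces are surjective submersions with connected fibers. For an elliptic curve $E$, set
\[U(E):=\{(p_1,\dotsc,p_n)\in E^n\mid p_1=0,\ p_i\ne p_j\text{ for }i\ne j\}\subseteq E^{n-1}.\]
The fiber of $\CT_{1,n}\to\HH$ over $\tau$ is the universal cover of $U(E_\tau)$, and its deck group is the kernel $K$ of $\Gamma_{1,n}\to\SL_2(\ZZ)$.

\begin{lemma}\label{lem:liouville}
A holomorphic map from a smooth connected quasi-projective variety to $\HH_h$ is constant. So is a holomorphic map $\CT_{g,n}\to\HH_h$ that is invariant under a subgroup of finite index in $\Gamma_{g,n}$.
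\end{lemma}
\begin{proof}
The space $\HH_h$ is biholomorphic to a bounded domain, and bounded holomorphic functions extend to a smooth compactification. For the second assertion, the quotient of $\CT_{g,n}$ by a torsion-free subgroup of finite index is smooth and quasi-projective.
\end{proof}

\subsection{Behavior at the boundary}\label{subsec:boundary}
Let $\oM_{g,n}$ be the coarse moduli space of stable curves. In this subsection, $Y\subseteq\overline Y$ is either a hyperbolic Riemann surface of finite type in its smooth completion, or the level-three cover of $\CA_h$ in its Satake compactification. In both cases, a holomorphic map to $Y$ from the complement of coordinate hyperplanes in a polydisc extends to a holomorphic map from the polydisc to $\overline Y$; see \cite[\S6.3]{Kob98} and \cite{Bor72}.

\begin{lemma}\label{lem:ext}
Let $G$ be a finite group acting on $(\overline Y,Y)$, and let $q\colon\CT_{g,n}\to Y$ be holomorphic and equivariant for a homomorphism $\Gamma_{g,n}\to G$. Then $q$ induces a morphism $\oM_{g,n}\to\overline Y/G$.
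\end{lemma}
\begin{proof}
Every point of $\oM_{g,n}$ has a neighborhood that is finitely covered by a polydisc $D$, with a family of smooth curves over the complement $D^*$ of some coordinate hyperplanes. After extracting roots of the coordinates, the homomorphism $\pi_1(D^*)\to G$ is trivial. Thus $q$ gives a map $D^*\to Y$, which extends to $D$. The resulting map $D\to\overline Y/G$ descends because $\oM_{g,n}$ is normal. The global map is algebraic by Chow's theorem.
\end{proof}

Gibney, Keel, and Morrison proved that, for $g\ge2$, a non-constant morphism from $\oM_{g,n}$ to a projective variety either is generically finite onto its image or factors through a map forgetting a point \cite[(0.9), (0.10)]{GKM02}.

\begin{corollary}\label{cor:gkm}
Let $g=2$ and let $q$ be as in Lemma~\ref{lem:ext}. If $q$ is not constant, then it is the composition of a forgetful map $\CT_{2,n}\to\CT_{2,i}$ and a holomorphic map of generic rank $3+i$. In particular, $3+i\le\dim Y$.
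\end{corollary}
\begin{proof}
By induction, $\oM_{2,n}\to\overline Y/G$ is a forgetful map to some $\oM_{2,i}$ followed by a morphism that is generically finite onto its image. Each fiber of $\CT_{2,n}\to\CT_{2,i}$ is connected and is sent by $q$ into one $G$-orbit, hence to a point.
\end{proof}

Now let $f\colon\CT_{g,n}\to\HH_h$ be holomorphic and equivariant for a homomorphism $\sigma$ to $\Sp_{2h}(\ZZ)/\{\pm1\}$. Lemma~\ref{lem:ext} gives a morphism from $\oM_{g,n}$ to the Satake compactification $A_h^*=A_h\sqcup\dots\sqcup A_0$. We need the following standard consequences of the monodromy and nilpotent orbit theorems in weight one \cite{Sch73, Nam76}. For every curve $c$, the element $\sigma(t_c)$ is quasi-unipotent. Set $N_c:=\frac1k\log\sigma(t_c)^k$ for sufficiently divisible $k$. Then:
\begin{enumerate}
\item[(D1)] the symmetric form $\langle x,N_cy\rangle$ is positive semi-definite;
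\item[(D2)] if $c_1,\dotsc,c_r$ are disjoint and $N=\sum N_{c_i}$, then $N^2=0$, and the stable curves obtained by pinching $c_1,\dotsc,c_r$ are mapped to the stratum $A_{h-\rank N}$.
\end{enumerate}
In the situation of (D2), the image of $N$ is isotropic, and by (D1) it contains the image of every $N_{c_i}$.

\subsection{Linear equations on an elliptic curve}
The next lemma is close to the genus-one results of \cite{CS23}. Its proof uses the simplest case of the description, by Smith normal form, of the components of a locus cut out by linear equations on the marked points; cf.\ \cite[\S3.1]{BT25}.

\begin{lemma}\label{lem:linear}
Let $E,E'$ be elliptic curves, and let $q\colon U(E)\to E'\setminus\{0\}$ be holomorphic and non-constant. Then $E$ and $E'$ are isogenous. If $E'=E$ and $\mathrm{End}(E)=\ZZ$, then $q=p_i-p_j$ for some $i\ne j$.
\end{lemma}
\begin{proof}
Since $E'\setminus\{0\}$ is hyperbolic, $q$ extends to a map to $E'$ across the smooth points of the union of the diagonals $\{p_i=p_j\}$. The remaining set has codimension at least two. Near it, $q$ lifts locally to the universal cover of $E'$, and hence extends by Hartogs' theorem. We obtain a morphism $E^{n-1}\to E'$, which is a homomorphism followed by a translation. This proves the first assertion.

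For the second, write $q=\sum_{i\ge2}a_ip_i+c$ with $a_i\in\ZZ$, and let $d=\gcd(a_2,\dotsc,a_n)$. After a change of coordinates in $\GL_{n-1}(\ZZ)$ we have $q=dx_1+c$. So $q^{-1}(0)$ consists of $d^2$ disjoint translates of the subtorus $\{x_1=0\}$. Each of them misses $U(E)$ and is therefore a diagonal. All diagonals contain the origin, so $d=1$ and $c=0$. Thus $q$ is a primitive linear form with the same kernel as some $p_i-p_j$, and the two agree up to sign.
\end{proof}

\section{The proof of the main result}

We first determine the underlying curve of the target, and then its marked points. Set $m_0:=3,1,0$ for $h=0$, $h=1$, $h\ge2$, respectively. Throughout this section, $F_0\colon\CM_{g,n}\to\CM_{h,m_0}$ denotes the composition of $F$ with the map that keeps the first $m_0$ points.

If $F_0$ is constant, then the corresponding family over $\CT_{g,n}$ is a product with fiber $(C_0;q_1,\dotsc,q_{m_0})$. The group $\Gamma_{g,n}$ acts on this fiber through its finite automorphism group, and the other marked points are equivariant holomorphic maps
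\begin{equation}\label{eq:iso}
q_j\colon\CT_{g,n}\to Y:=C_0\setminus\{q_1,\dotsc,q_{m_0}\},\qquad j>m_0.
\end{equation}
Note that $Y$ is hyperbolic, and that some $q_j$ is non-constant if $F$ is.

\subsection{Genus one}

\begin{proposition}\label{prop:A1}
Every non-constant holomorphic map $\CM_{1,n}\to\CM_{1,1}=\CA_1$ is the forgetful map or its quadratic twist.
\end{proposition}
\begin{proof}
Let $(f,\rho)$ be such a map, and set $A=\rho(t_a)$ and $B_i=\rho(t_{b_i})$. The $B_i$ are quasi-unipotent, commute, and are conjugate in $\SL_2(\ZZ)$. We claim that they are equal. This is clear if they are central. If they are elliptic, then they have the same fixed point and the same rotation angle. If they are parabolic, then they fix the same cusp. An element conjugating $B_i$ to $B_j$ then fixes this cusp too, and so commutes with $B_i$. This proves the claim; set $B:=B_i$.

The image $\langle A,B\rangle$ of $\rho$ is infinite by Lemma~\ref{lem:liouville}. It has finite abelianization, so it is non-abelian. Since $ABA=BAB$, the element $(AB)^3$ is central in it. Non-central elements of $\SL_2(\ZZ)$ have abelian centralizers, and hence $(AB)^3=\pm1$. By \eqref{eq:sl2}, $\rho$ factors through $\SL_2(\ZZ)$. Therefore $f$ induces maps $U(E_\tau)\to\HH$, which are constant by Lemma~\ref{lem:liouville}. We may thus assume that $n=1$.

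Let $\mu$ be the hyperbolic area form, and let $d\ge1$ be the degree of the self-map of $\oM_{1,1}$ given by Lemma~\ref{lem:ext}. Then $\int f^*\mu=d\int\mu$, where the integrals are over a fundamental domain. The Schwarz--Pick lemma gives $f^*\mu\le\mu$, so $d=1$ and $f\in\PSL_2(\RR)$. Conjugation by $f$ sends $\PSL_2(\ZZ)$ into itself, and hence onto itself because it preserves covolume. As $\PSL_2(\ZZ)$ is its own normalizer, we may assume that $f$ is the identity. Then $\rho$ differs from the identity by a character with values in $\{\pm1\}$.
\end{proof}

\begin{proposition}\label{prop:sections}
Suppose that $g=h=1$, $m\ge2$, and $F_0$ is non-constant. Then $F$ is forgetful.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:A1}, the $q_j$ are disjoint sections of the universal elliptic curve over $\CT_{1,n}$, with $q_1=p_1=0$. They are equivariant either for the natural action of $\Gamma_{1,n}$ or for its twist by $(-1)^\epsilon$.

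Fix $j\ne k$ and set $q=q_j-q_k$. Since $\epsilon$ vanishes on $K$, this section induces maps $U(E_\tau)\to E_\tau\setminus\{0\}$. By Lemma~\ref{lem:linear}, for all but countably many $\tau$ the induced map is either constant or one of the differences $p_\alpha-p_\beta$. One of these finitely many analytic conditions holds for uncountably many $\tau$, and hence for all $\tau$.

Suppose that $q$ depends only on $\tau$. By \eqref{eq:sl2} we have $\epsilon(-1)=0$, so $-1\in\SL_2(\ZZ)$ acts on $E_\tau$ by inversion in both actions. Thus $q$ is a non-zero point of order two that is invariant under $\SL_2(\ZZ)$, which is impossible. It follows that $q=p_\alpha-p_\beta$ with $\alpha\ne\beta$. This section is equivariant for the natural action, and $q\ne-q$, so the action is not twisted.

Write $q_j=p_{\alpha_j}-p_{\beta_j}$ for $j\ge2$. For $q_j-q_k$ to be of the same form, we need $\alpha_j=\alpha_k$ or $\beta_j=\beta_k$. Pairwise adjacent edges of a bipartite graph have a common vertex, so either all the $\beta_j$ are equal to some $\beta$, or all the $\alpha_j$ are equal to some $\alpha$. The equivariant automorphism $x\mapsto p_\beta+x$, respectively $x\mapsto p_\alpha-x$, then carries every $q_j$ to one of the $p_i$. Hence $F$ is forgetful.
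\end{proof}

\begin{proposition}\label{prop:psi}
Suppose that $g=1$, $h\le1$, $F$ is non-constant, and $F_0$ is constant. Then $F$ is as in part \textup{(3)} of the Main Theorem.
\end{proposition}
\begin{proof}
If $h=0$, then the maps \eqref{eq:iso} are invariant. They lift to maps to $\HH$ that are equivariant for homomorphisms from $\Gamma_{1,n}$ to the free group $\pi_1(Y)$. These homomorphisms are trivial since $\Gamma_{1,n}$ has finite abelianization. Lemma~\ref{lem:liouville} then makes $F$ constant. So $h=1$.

Take $q_1$ as the origin of $C_0$. Then $\Gamma_{1,n}$ acts on $C_0$ through a character $\chi'$, which factors through $\SL_2(\ZZ)$. By Lemma~\ref{lem:linear}, each $q_j$ is constant on $U(E_\tau)$ whenever $E_\tau$ is not isogenous to $C_0$, and hence for all $\tau$. So the $q_j$ are $\chi'$-equivariant maps $\HH\to C_0$. One of them is non-constant, and therefore $\chi'(-1)=1$. Consequently, they factor through $u\colon\HH\to E_\zeta\setminus\{0\}$. Since $Y$ is hyperbolic, they extend to morphisms $E_\zeta\to C_0$ that intertwine $\chi$ and $\chi'$.

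Differentiating a non-constant one gives $\chi'=\chi$, so we may identify $C_0$ with $E_\zeta$. The origin is the only fixed point of $\zeta$, so these morphisms preserve it. That is, $q_j=\lambda_ju$ with $\lambda_j\in\ZZ[\zeta]$ and $\lambda_1=0$. The image of $u$ is all of $E_\zeta\setminus\{0\}$, and the sections are disjoint. Therefore every $\lambda_j-\lambda_k$ with $j\ne k$ has trivial kernel and is a unit. The $\lambda_j$ are thus points of $\CC$ at mutual distance one. After multiplication by a unit, the tuple $(\lambda_j)$ is $(0,1)$, $(0,1,\zeta)$, or $(0,\zeta,1)$, as required.
\end{proof}

\subsection{Genus two}

The transvection argument in the next proof is in the spirit of Korkmaz's treatment of low-dimensional representations \cite{Kor23}. Here the transvections come from the boundary behavior of $f$.

\begin{proposition}\label{prop:A2}
If $h\le2$, then every non-constant holomorphic map $\CM_{2,n}\to\CA_h$ is the period map or its quadratic twist. In particular, $h=2$.
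\end{proposition}
\begin{proof}
Let $(f,\rho)$ be such a map. By Corollary~\ref{cor:gkm}, we have $h=2$, and $f$ descends to a map $\CT_2\to\HH_2$ whose image contains an open set. Hence $\rho$ descends, up to sign, to $\sigma\colon\Gamma_2\to\Sp_4(\ZZ)/\{\pm1\}$, and the morphism $\oM_2\to A_2^*$ is surjective. A dominant morphism of smooth varieties induces a map of fundamental groups whose image has finite index. Applying this to level covers, we see that the image of $\sigma$ has finite index. In particular, it preserves no non-zero proper subspace of $\RR^4$.

We first show that $\rank N_c=1$ for non-separating $c$. This rank does not depend on $c$. Suppose that it is zero. A multicurve in genus two contains at most one separating curve, and all separating curves are equivalent. By (D2), the image of $\oM_2$ would then meet at most two of the three strata of $A_2^*$, contradicting surjectivity. Suppose that the rank is two. Then $N_c$ and $N_{c'}$ have the same Lagrangian image whenever $c$ and $c'$ are disjoint and non-separating. Thus $N_{c_1},\dotsc,N_{c_5}$ all have the same image. It is preserved by every generator $\sigma(t_{c_i})$, which is again a contradiction.

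By (D1), for non-separating $c$ we can now write $N_cx=\langle x,v_c\rangle v_c$. The vector $v_c\in\RR^4\setminus\{0\}$ is defined up to sign, and $v_{\gamma(c)}=\pm\sigma(\gamma)v_c$. We have $\langle v_c,v_{c'}\rangle=0$ for disjoint curves, and $\kappa:=|\langle v_c,v_{c'}\rangle|$ is the same for all pairs that meet once. Set $v_i:=v_{c_i}$.

Next, $\kappa\ne0$. Indeed, otherwise the span $W$ of $v_1,\dotsc,v_5$ is isotropic. If it is a line, then each generator preserves it. If it is a plane, then $W=W^\perp$. Every curve $t_{c_i}(c_j)$ meets every $c_k$ at most once, so $\sigma(t_{c_i})v_j\in W^\perp$. In both cases $W$ is invariant, which is impossible.

It follows that $v_1,\dotsc,v_4$ and $v_2,\dotsc,v_5$ are bases, since their Gram matrices are non-degenerate. Let $A$ be a matrix representing $\sigma(t_{c_1})$. It fixes each of $v_3,v_4,v_5$ up to sign, and the three signs agree because $\kappa\ne0$. These vectors span $v_1^\perp$, so one of $\pm A$ fixes $v_1^\perp$ pointwise and is a transvection along $v_1$. By the definition of $N_{c_1}$, this transvection is $1+N_{c_1}$. By conjugation,
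\begin{equation}\label{eq:transv}
\sigma(t_c)=\pm(1+N_c)\quad\text{for every non-separating curve }c.
\end{equation}

Choose signs so that $\langle v_i,v_{i+1}\rangle=\kappa$, and orient the chain so that $\langle[c_i],[c_{i+1}]\rangle=1$. The identity $t_{c_1}t_{c_2}(c_1)=c_2$ gives
\[(1-\kappa^2)v_1+\kappa v_2=\pm v_2,\]
so $\kappa=1$. Hence there is $P\in\Sp_4(\RR)$ with $P[c_i]=v_i$ for $i\le4$. Comparing pairings with this basis gives $P[c_5]=v_5$ as well. By \eqref{eq:transv}, $P$ conjugates the standard symplectic representation to $\sigma$, up to sign.

The standard representation is onto $\Sp_4(\ZZ)$, so the lattice $P^{-1}\ZZ^4$ is invariant under $\Sp_4(\ZZ)$. Together with any $x$, it therefore contains $\langle x,e\rangle e$ for each vector $e$ of the standard symplectic basis. These vectors lie in a single orbit, so the lattice is a real multiple of $\ZZ^4$. As $\det P=1$, we get $P\in\Sp_4(\ZZ)$. After conjugation, $\rho$ is thus the standard representation times a character with values in $\{\pm1\}$.

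On a finite quasi-projective cover of $\CM_{2,n}$, the map $f$ and the period map now define two polarized variations of Hodge structure on the same absolutely irreducible local system. By the theorem of the fixed part \cite[\S7]{Sch73}, the flat homomorphisms between them form a sub-Hodge structure of weight zero. It is spanned by the identity, which therefore has type $(0,0)$. So $f$ is the period map.
\end{proof}

\begin{proposition}\label{prop:M3}
Every holomorphic map $\CM_{2,n}\to\CM_3$ is constant.
\end{proposition}
\begin{proof}
Let $(f,\rho)$ be a non-constant one. The period map $\CT_3\to\HH_3$ has discrete fibers by Torelli's theorem, and $\dim\HH_3=6$. By Corollary~\ref{cor:gkm}, $f$ descends to $f'\colon\CT_{2,i}\to\CT_3$ for some $i\le3$. The action of $\Gamma_{2,n}$ on the image of $f$ then factors through $\Gamma_{2,i}$. Let $\Theta\trianglelefteq\Gamma_{2,i}$ be the kernel of this action.

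The curve $y^2=x^5+1$ has the automorphism $x\mapsto e^{2\pi\sqrt{-1}/5}x$, with three fixed points. Marking $i$ of them, we get a point $X\in\CT_{2,i}$ and an element $w\in\Gamma_{2,i}$ of order five that fixes $X$. Let $\tilde w\in\Gamma_{2,n}$ be a lift of $w$. Then $\rho(\tilde w)$ fixes $f'(X)$, and so has some finite order $k$.

No curve of genus three has an automorphism of order five. Indeed, by the Riemann--Hurwitz formula, the quotient map would be a cyclic cover of an elliptic curve with exactly one branch point. So $k$ is prime to five. Since $w^k\in\Theta$, we conclude that $w\in\Theta$.

The last step follows \cite{HK05, LM22}. Let $c$ be the preimage of the segment joining two consecutive roots of $x^5+1$. Then $c$ and $w(c)$ meet once, and $t_{w(c)}t_c^{-1}=[w,t_c]\in\Theta$. By \S\ref{subsec:mcg}, the twists about any two curves that meet once agree modulo $\Theta$. Hence $\Gamma_{2,i}/\Theta$ is cyclic, and therefore finite. Now Lemma~\ref{lem:liouville}, applied to the composition of $f'$ with the period map, shows that $f$ is constant, a contradiction.
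\end{proof}

The sharpness of the bound comes from the classical triple covers of the line branched at six points. We only have to check that they form a family over the orbifold $\CM_2$ itself.

\begin{proposition}\label{prop:M4}
There is a non-constant holomorphic map $\CM_2\to\CM_4$.
\end{proposition}
\begin{proof}
Locally on the base, a family of curves of genus two is given by $y^2=s(v)$ in $\PP(1,1,3)$, where $s$ is a binary sextic with discriminant $\Delta(s)\ne0$. Assign to it the family of smooth curves of genus four
\[z^3=s(v)/\Delta(s)\quad\text{in }\PP(1,1,2).\]
An isomorphism from $y^2=s$ to $y^2=s'$ is locally of the form $(v,y)\mapsto(Av,ey)$, where $s'(Av)=e^2s(v)$. The pair $(A,e)$ is unique up to the pairs $(\lambda I,\lambda^3)$. Since $\det(A)^{30}\Delta(s')=e^{20}\Delta(s)$, we have
\[\frac{s'(Av)}{\Delta(s')}=\bigl(e^{-6}\det(A)^{10}\bigr)^3\,\frac{s(v)}{\Delta(s)}.\]
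Thus $(v,z)\mapsto(Av,\,e^{-6}\det(A)^{10}z)$ is an isomorphism between the associated curves of genus four. This rule respects composition. It sends $(\lambda I,\lambda^3)$ to $(v,z)\mapsto(\lambda v,\lambda^2z)$, which is the identity. The construction is therefore functorial and defines a map $\CM_2\to\CM_4$. It is non-constant because a curve of genus four has finitely many automorphisms, and so arises from only finitely many sextics up to equivalence.
\end{proof}

\subsection{The proof of the Main Theorem}

For $g=1$, the theorem follows from Propositions~\ref{prop:A1} and~\ref{prop:sections} if $F_0$ is non-constant, and from Proposition~\ref{prop:psi} otherwise. The sharpness assertion is Proposition~\ref{prop:M4}. It remains to classify the maps with $g=2$ and $h\le3$.

By Corollary~\ref{cor:gkm}, any maps as in \eqref{eq:iso} are constant. Hence $F_0$ is non-constant, and in particular $h\ge1$. Proposition~\ref{prop:A2} excludes $h=1$, and Proposition~\ref{prop:M3} excludes $h=3$. So $h=2$.

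Write $F_0=(f_0,\rho_0)$, and let $\phi\colon\CT_{2,n}\to\CT_2$ be the forgetful map. By Proposition~\ref{prop:A2} and Torelli's theorem, $f_0(X)$ lies in the $\Gamma_2$-orbit of $\phi(X)$ for every $X$. Thus $\CT_{2,n}$ is the union of the countably many analytic sets $\{f_0=\gamma\circ\phi\}$ with $\gamma\in\Gamma_2$, and one of them is the whole space. We may assume that $f_0=\phi$. The kernel of the action of $\Gamma_2$ on $\CT_2$ is $\langle\iota\rangle$, so $F_0$ is the forgetful map or its quadratic twist. This settles the case $m=0$.

Let $m\ge1$. The $q_j$ are then pairwise disjoint holomorphic sections of the Teichm\"uller curve over $\CT_{2,n}$, equivariant for the natural action or for its twist by $\iota^\epsilon$. By a theorem of Earle and Kra \cite{EK76}, this curve has exactly $2n+6$ holomorphic sections: the $p_i$, their conjugates $\iota p_i$, and the six Weierstrass sections. The Weierstrass sections are fixed by $\iota$ and permuted transitively by $\Gamma_{2,n}$, so they are equivariant for neither action. The sections $p_i$ and $\iota p_i$ are equivariant for the natural action and are not fixed by $\iota$, so the action is not twisted.

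Finally, $p_i$ meets $\iota p_j$ for all $i$ and $j$; when $i=j$, they meet where $p_i$ is a Weierstrass point. Hence either all the $q_j$ are among the $p_i$, or all are among the $\iota p_i$. After applying $\iota$ in the second case, we see that $F$ is forgetful. \qed

\end{document}
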